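\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\prob}{\mathbf P}
\newcommand{\Xd}{X^{\#}}
\newcommand{\td}{\theta^{\#}}
\newcommand{\sd}{\sigma^{\#}}
\newcommand{\kii}{\bar\kappa_{\textup{in-in}}}
\newcommand{\kio}{\bar\kappa_{\textup{in-out}}}

\title{Feature matching with noise and outliers:\\
a short proof for the least sum of logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an injection between two sets of noisy
$d$-dimensional vectors, the larger of which contains outliers. Galstyan,
Minasyan and Dalalyan showed that, for unknown but comparable noise levels,
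the least sum of logarithms finds this injection once the inlier-inlier
distance is of order $d^{1/4}$ and the inlier-outlier distance is of order
$d^{1/2}$. We give a short and self-contained proof of their theorem, with
smaller constants, a weaker assumption on the noise levels and no restriction
on the dimension. It consists of one Chernoff bound and a choice of weights
under which each vector is closest to its true match. We also give short
proofs that no estimator improves on the two exponents.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many tasks in data analysis, such as comparing the local descriptors of two
images, require pairing the points of one noisy cloud with those of another.
The statistical question is how far apart the underlying features must be for
the correct pairing to be recoverable.

Throughout, $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ is the Euclidean norm of
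$\mathbb R^d$. For two clouds of $n$ Gaussian vectors, Collier and Dalalyan
\cite{CD} proved that the critical distance-to-noise ratio is of order
$(d\log n)^{1/4}\vee(\log n)^{1/2}$. The Least Sum of Logarithms (LSL)
attains this rate without knowing the noise levels. Galstyan, Minasyan and
Dalalyan \cite{GMD} let the second cloud contain $m-n$ outliers, so that there
are two ratios: $\kii$ between inliers, and $\kio$ between inliers and
outliers. Their main result \cite[Theorem~5]{GMD} says that, in high dimension
and for comparable noise levels, LSL succeeds if
$\kii\gtrsim(d\log(nm))^{1/4}$ and $\kio\gtrsim d^{1/2}$.

The proof in \cite{GMD} expands each squared distance and controls the
Gaussian and the chi-squared terms by separate maximal inequalities. For each
competing injection, it then splits the misplaced indices into two classes
and counts the noise levels that fail to cancel in a product. We replace these
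steps by two observations.
\begin{itemize}
\item The norm of a Gaussian vector has sub-Gaussian tails around its root
mean square, whatever its mean. One Chernoff bound gives both tails, and no
cross term appears.
\item The LSL matching is a nearest neighbor matching for suitably weighted
distances. An inlier is weighted by its noise level, and an outlier by an
inflated noise level. The true matching then uses the $n$ smallest weights, so
the structure of the competing injections is irrelevant.
\end{itemize}
The entire proof of the main theorem is made up of Lemmas~\ref{lem:tail}
and~\ref{lem:pair} and Section~\ref{app:main}, and it relies on no cited
result. The other two upper bounds of \cite{GMD} follow at once from the same
lemmas; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|c|c}
\toprule
Noise levels & Method & Sufficient condition & Here & In \cite{GMD}\\
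\midrule
known & LSNS & $\kii^2\wedge\kio^2\ge\lambda$ & Thm.~\ref{thm:known} & Thm.~1\\
unknown, arbitrary & LSL & $\kii^2\wedge\kio^2\ge d+2\lambda$
 & Thm.~\ref{thm:arb} & Thm.~2\\
unknown, ratio $\le r$ & LSL & $\kii^2\ge\lambda,\ \ \kio^2\ge(r-1)d+r\lambda$
 & Thm.~\ref{thm:main} & Thm.~5\\
\bottomrule
\end{tabular}
\caption{Conditions obtained here for recovery with probability $1-\alpha$,
where $\lambda=4\sqrt{2dL}+8L$ and $L=\log(nm/\alpha)$. Each is weaker than
the hypothesis of the theorem in the last column. LSNS is the least sum of
normalized squares.}\label{tab}
\end{table}

\paragraph{Agenda}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main} states the
results. Section~\ref{sec:prior} identifies the earlier ideas that we use.
Sections~\ref{sec:disc} and~\ref{sec:conc} comment on the argument. The
theorems are proved in the appendix.

\section{Problem Formulation}\label{sec:model}

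We work in the model of \cite{GMD}. Let $m\ge n\ge2$ and $d\ge1$. The data are
independent random vectors
\[
X_i\sim\mathcal N_d(\theta_i,\sigma_i^2\mathbf I_d),\quad i\in[n],\qquad
\Xd_j\sim\mathcal N_d\big(\td_j,(\sd_j)^2\mathbf I_d\big),\quad j\in[m],
\]
with positive noise levels. An unknown injection $\pi^*:[n]\to[m]$ satisfies
\[
\theta_i=\td_{\pi^*(i)}\quad\text{and}\quad\sigma_i=\sd_{\pi^*(i)},
\qquad i\in[n].
\]
The law $\prob$ of the data is thus determined by the triplet
$(\boldsymbol\theta^\#,\boldsymbol\sigma^\#,\pi^*)$. The elements of
$O=[m]\setminus\pi^*([n])$ are the outliers, and the other elements of $[m]$
are the inliers. Set
\[
\kappa_{ij}=\frac{\|\theta_i-\td_j\|}{(\sigma_i^2+(\sd_j)^2)^{1/2}},\qquad
\kii=\min_{i\in[n]}\ \min_{j\notin O,\,j\ne\pi^*(i)}\kappa_{ij},\qquad
\kio=\min_{i\in[n]}\ \min_{j\in O}\kappa_{ij},
\]
with $\min\varnothing=+\infty$. We also write $\bar\kappa=\kii\wedge\kio$ and
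$r_\sigma=\max_{j,k}\sd_j/\sd_k$. The two procedures of interest are
\[
\hat\pi^{\rm LSNS}\in\argmin_\pi\sum_{i=1}^n
\frac{\|X_i-\Xd_{\pi(i)}\|^2}{\sigma_i^2+(\sd_{\pi(i)})^2},\qquad
\hat\pi^{\rm LSL}\in\argmin_\pi\sum_{i=1}^n\log\|X_i-\Xd_{\pi(i)}\|^2,
\]
where $\pi$ ranges over the injections $[n]\to[m]$. Almost surely, none of
these distances vanishes.

\section{Main theoretical results}\label{sec:main}

Fix $\alpha\in(0,1)$. All the upper bounds are expressed through
\begin{equation}\label{eq:tau}
L=\log(nm/\alpha),\qquad \tau=\sqrt d+\sqrt{8L},\qquad
\lambda=\tau^2-d=4\sqrt{2dL}+8L.
\end{equation}
Note that $\sqrt\lambda$ is of order $(dL)^{1/4}\vee L^{1/2}$. We begin with
two easy cases and then turn to the main theorem.

\subsection{Warming up: known variances}

\begin{theorem}[Upper bound for LSNS]\label{thm:known}
If $d+\bar\kappa^2\ge\tau^2$, then
$\prob(\hat\pi^{\rm LSNS}=\pi^*)\ge1-\alpha$.
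\end{theorem}

This contains \cite[Theorem~1]{GMD}, whose hypothesis implies
$\bar\kappa^2\ge16\sqrt{dL}\vee32L\ge8\sqrt{dL}+16L\ge\lambda$.

\subsection{Detection of $\pi^*$ for unknown and arbitrary variances}

\begin{theorem}[Upper bound for LSL]\label{thm:arb}
If $d+\bar\kappa^2\ge2\tau^2$, then
$\prob(\hat\pi^{\rm LSL}=\pi^*)\ge1-\alpha$.
\end{theorem}

This contains \cite[Theorem~2]{GMD}, whose hypothesis implies
$\bar\kappa\ge\sqrt{2d}+4\sqrt{3L}\ge\sqrt2\,\tau$.

\subsection{Detection of $\pi^*$ for unknown and mildly varying variances}

In the main theorem, we only ask that no outlier be much less noisy than an
inlier. The noise levels of the inliers may differ arbitrarily from one
another.

\begin{theorem}[Main theorem]\label{thm:main}
Let $r\ge1$ satisfy $\sigma_i\le r\sd_j$ for all $i\in[n]$ and $j\in O$. If
\begin{equation}\label{eq:main}
d+\kii^2\ge\tau^2\qquad\text{and}\qquad d+\kio^2\ge r\tau^2,
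\end{equation}
then, with probability at least $1-\alpha$, the map $\pi^*$ is the unique
minimizer of the LSL criterion.
\end{theorem}

\begin{corollary}[Theorem 5 of \cite{GMD}]\label{cor}
Let $L'=\log(4nm/\alpha)$. If
\begin{align*}
\kii&\ge2(4dL')^{1/4}+2(2L')^{1/2},\\
\kio&\ge\sqrt{2(r_\sigma-1)d}+2(4r_\sigma^2dL')^{1/4}+2(2r_\sigma L')^{1/2},
\end{align*}
then $\prob(\hat\pi^{\rm LSL}=\pi^*)\ge1-\alpha$.
\end{corollary}

Indeed, squaring the hypotheses and dropping the cross terms gives
\[
\kii^2\ge8\sqrt{dL'}+8L'\ge\lambda,\qquad
\kio^2\ge2(r_\sigma-1)d+r_\sigma\big(8\sqrt{dL'}+8L'\big)
\ge(r_\sigma-1)d+r_\sigma\lambda,
\]
which is \eqref{eq:main} with $r=r_\sigma$. The proof in \cite{GMD} also uses
the inequality $\bar\kappa\ge4\sqrt{2L'}$, which the hypotheses guarantee for
$d\ge L'$ but not in general. Our proof covers every $d\ge1$.

\subsection{Lower bounds}

The next two results complement Theorem~\ref{thm:main} and are not used in its
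proof. An estimator here is any measurable function of the data whose values
are injections.

\begin{theorem}[Inlier-outlier lower bound]\label{thm:out}
Let $m>n$, $d\ge12$ and $K>0$. For every estimator $\hat\pi$, there is a
triplet with $r_\sigma=2$, $\kii\ge K$ and $\kio\ge\sqrt{3d/20}$ such that
$\prob(\hat\pi\ne\pi^*)>1/4$.
\end{theorem}

The corresponding bound in \cite[Theorem~3]{GMD} exhibits one triplet that is
bad for all distance based $M$-estimators. In Theorem~\ref{thm:out} the
triplet may depend on the estimator, as is usual in minimax bounds, but every
estimator is covered and the inliers may be arbitrarily far apart.

\begin{theorem}[General lower bound]\label{thm:gen}
Let $m\ge n\ge5$ and $d\ge16\log(nm)$. For every estimator $\hat\pi$, there is
a triplet with all noise levels equal to $1$ and
$\bar\kappa\ge\frac13(d\log(nm))^{1/4}$ such that
$\prob(\hat\pi\ne\pi^*)>1/3$.
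\end{theorem}

This is the minimax bound of \cite[Theorem~4]{GMD}, with the factor $1/3$ in
place of $1/6$ in the separation. For $m=n$, it concerns $\kii$ alone.

\section{Other related work}\label{sec:prior}

The closest work is \cite{GMD}, which builds on \cite{CD}. The model, the
procedures and the rates come from these two papers. So does the idea of
applying $\sigma^2+\sigma'^2\ge2\sigma\sigma'$ to make the noise levels cancel
in the LSL criterion. Outliers in both clouds are treated in \cite{MGHD}, for
a constant noise level within each cloud, with the same splitting into
Gaussian and chi-squared terms as in \cite{GMD}. The recent paper \cite{GKM}
analyzes LSL without outliers but under an unknown scalar affine
transformation. We know of no proof of Corollary~\ref{cor} other than the
original one.

Our tools are classical. Lemma~\ref{lem:tail} is a variant of the chi-squared
inequalities of Laurent and Massart \cite{LM} and Birg\'e \cite{Birge}, and we
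claim no novelty for it. The logarithms of our weights are dual variables of
the assignment problem, as in the Hungarian method \cite{Kuhn}. What we add is
their explicit choice in the presence of outliers, and the formulation in
terms of norms that leads to \eqref{eq:main}. The lower bounds use the
standard device of random parameters. The prior in the proof of
Theorem~\ref{thm:gen} turns the model into that of Gaussian database alignment
\cite{DCK}.

\section{Discussion and outlook}\label{sec:disc}

\paragraph{Reading the two rates}
A normalized distance between two observations equals $\sqrt{d+\kappa_{ij}^2}$
up to an error of order $\sqrt L$. To exceed the distance of a true pair, it
needs an \emph{additive} margin of order $\sqrt L$, which costs
$\kappa_{ij}^2\asymp\sqrt{dL}+L$. An outlier must also pay for its inflated
weight. This is a \emph{multiplicative} margin $\sqrt r$, which costs
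$(r-1)d$.

\paragraph{The term $(r-1)d$ is sharp for LSL}
Fix $r>1$ and $0<c<r-1$. Take $m=n+1$, $\pi^*(i)=i$, $q=r^{-1/n}$ and
$\sd_j=q^{j-1}$, so that $r_\sigma=r$. For a unit vector $e$, put $\td_m=0$
and $\td_i=\{cd(\sigma_i^2+r^{-2})\}^{1/2}e$ for $i\le n$. Then $\kio^2=cd$,
and $\kii/\sqrt d$ is a positive number independent of $d$. Since
$x\mapsto(x^2+r^{-2})^{1/2}$ is $1$-Lipschitz,
$\kappa_{i,i+1}^2\le cd(1-q)^2$ for $i<n$. By the law of large numbers, as
$d\to\infty$,
\[
\prod_{i=1}^n\frac{\|X_i-\Xd_{i+1}\|^2}{\|X_i-\Xd_i\|^2}
\ \xrightarrow{\ \prob\ }\
\prod_{i=1}^n\frac{1+q^2}{2}\Big(1+\frac{\kappa_{i,i+1}^2}{d}\Big)
\le(1+c)\Big[\frac{1+q^2}{2}\big(1+c(1-q)^2\big)\Big]^n .
\]
The last expression tends to $(1+c)/r<1$ as $n\to\infty$. For a large fixed
$n$, LSL therefore prefers the shift $i\mapsto i+1$ to $\pi^*$ with
probability tending to one as $d\to\infty$. We do not know the best
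coefficient of $d$ over all estimators.

\section{Conclusion}\label{sec:conc}

The guarantee of \cite{GMD} for LSL reduces to a comparison of two distances
from the same point. Once the outliers receive inflated weights, multiplying
these comparisons rules out all competing matchings at once. The resulting
conditions are weaker than the original ones, and their leading term is the
right one for LSL.

\appendix
\section{Postponed proofs}\label{app:proofs}

In the proofs of the upper bounds, relabel the second sequence so that
$\pi^*(i)=i$, and write $\sigma_j$ for $\sd_j$, $j\in[m]$. The outliers are
then the indices $j>n$. The vector
\[
Z_{ij}=\frac{X_i-\Xd_j}{(\sigma_i^2+\sigma_j^2)^{1/2}}
\]
is Gaussian with covariance $\mathbf I_d$, and its mean has norm
$\kappa_{ij}$. In particular, $Z_{ii}$ is centered.

\begin{lemma}\label{lem:tail}
Let $Z\sim\mathcal N_d(\mu,\mathbf I_d)$, $R=(d+\|\mu\|^2)^{1/2}$ and $t>0$.
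Each of the events $\{\|Z\|\ge R+t\}$ and $\{\|Z\|\le R-t\}$ has probability
at most $e^{-t^2/2}$.
\end{lemma}

\begin{proof}
For $a>0$, completing the square and using $a\le e^{a-1}$ gives
\[
\mathbf E\,e^{(1-1/a)\|Z\|^2/2}=a^{d/2}e^{(a-1)\|\mu\|^2/2}\le e^{(a-1)R^2/2}.
\]
Let $y=R\pm t$ be the threshold of the event considered. We may assume $y>0$,
since otherwise the event is null. Take $a=y/R$. As $1-1/a$ has the sign of
$y-R$, the event implies $(1-1/a)\|Z\|^2\ge(1-1/a)y^2=(y-R)y$. By Markov's
inequality, its probability is at most
$e^{(y-R)R/2-(y-R)y/2}=e^{-t^2/2}$.
\end{proof}

\begin{lemma}\label{lem:pair}
On an event $\Omega$ of probability at least $1-\alpha$, for all $i\in[n]$,
$j\in[m]\setminus\{i\}$ and $c\ge1$,
\[
d+\kappa_{ij}^2\ge c\tau^2\quad\Longrightarrow\quad
\|Z_{ij}\|^2>c\|Z_{ii}\|^2 .
\]
\end{lemma}

\begin{proof}
Put $t=\sqrt{2L}$, so that $\tau=\sqrt d+2t$ and $e^{-t^2/2}=\alpha/(nm)$. Let
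$\Omega$ be the event on which the $nm$ inequalities
\[
\|Z_{ii}\|<\sqrt d+t,\qquad\|Z_{ij}\|>(d+\kappa_{ij}^2)^{1/2}-t\quad(j\ne i)
\]
all hold. Lemma~\ref{lem:tail} and the union bound give
$\prob(\Omega)\ge1-\alpha$. On $\Omega$, if $d+\kappa_{ij}^2\ge c\tau^2$, then
$\|Z_{ij}\|>\sqrt c\,\tau-t\ge\sqrt c\,(\tau-t)>\sqrt c\,\|Z_{ii}\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:known}}

On $\Omega$, Lemma~\ref{lem:pair} with $c=1$ gives
$\|Z_{ij}\|^2>\|Z_{ii}\|^2$ for all $j\ne i$. Hence $\pi^*$ is the only
minimizer of $\sum_i\|Z_{i,\pi(i)}\|^2$. \qed

\subsection{Proof of Theorem~\ref{thm:arb}}

On $\Omega$, Lemma~\ref{lem:pair} with $c=2$ gives, for all $j\ne i$,
\[
\|X_i-\Xd_j\|^2\ge\sigma_i^2\|Z_{ij}\|^2>2\sigma_i^2\|Z_{ii}\|^2
=\|X_i-\Xd_i\|^2 .
\]
Hence $\pi^*$ is the only minimizer of the LSL criterion. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

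Define the weights
\[
w_j=\sigma_j\quad\text{for }j\le n,\qquad w_j=r\sigma_j\quad\text{for }j>n .
\]
By the assumption on $r$, the numbers $w_1,\dots,w_n$ are the $n$ smallest
weights. By \eqref{eq:main}, Lemma~\ref{lem:pair} applies to every pair
$j\ne i$ with $c=w_j/\sigma_j\in\{1,r\}$. Since
$\sigma_i^2+\sigma_j^2\ge2\sigma_i\sigma_j$, on $\Omega$ we have
\[
\frac{\|X_i-\Xd_j\|^2}{\|X_i-\Xd_i\|^2}
=\frac{\sigma_i^2+\sigma_j^2}{2\sigma_i^2}\cdot
\frac{\|Z_{ij}\|^2}{\|Z_{ii}\|^2}
>\frac{\sigma_j}{\sigma_i}\cdot\frac{w_j}{\sigma_j}=\frac{w_j}{w_i},
\qquad j\ne i .
\]
For $j=i$, the two extreme terms equal $1$. Therefore every injection
$\pi\ne\pi^*$ satisfies
\[
\prod_{i=1}^n\frac{\|X_i-\Xd_{\pi(i)}\|^2}{\|X_i-\Xd_i\|^2}
>\frac{w_{\pi(1)}\cdots w_{\pi(n)}}{w_1\cdots w_n}\ge1,
\]
because a product of $n$ weights with distinct indices is at least the product
of the $n$ smallest ones. Taking logarithms proves the theorem. \qed

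\subsection{Proof of Theorem~\ref{thm:out}}

Let $e$ be a unit vector, let $M>0$ be large, and draw
$\Delta\sim\mathcal N_d(0,\frac34\mathbf I_d)$. Consider the triplet with
$\pi^*(i)=i$ and
\[
(\td_1,\sd_1)=(0,1),\qquad(\td_{n+1},\sd_{n+1})=(\Delta,\tfrac12),\qquad
(\td_j,\sd_j)=(jMe,1)\ \text{ for the other }j .
\]
Form a second triplet by exchanging the labels $1$ and $n+1$ in the second
sequence, so that $\pi^*(1)=n+1$. After averaging over $\Delta$, under either
triplet the vectors $X_1,\Xd_1,\Xd_{n+1}$ are i.i.d.\
$\mathcal N_d(0,\mathbf I_d)$ and independent of the remaining data. The two
averaged laws thus coincide, while the two matching maps differ. It follows
that the error probability of $\hat\pi$, averaged over $\Delta$ and the two
triplets, is at least $1/2$.

Let $G=\{\sqrt{3d}/4<\|\Delta\|\le M\}$. By Lemma~\ref{lem:tail} with
$t=\sqrt d/2$, its complement has probability at most
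$e^{-d/8}+\prob(\|\Delta\|>M)$. This is less than $1/4$ for large $M$, since
$d\ge12$. So for some value of $\Delta$ in $G$, one of the two triplets has
error probability greater than $1/4$. For this triplet, the features $0$ and
$\Delta$ are at normalized distance $\|\Delta\|/\sqrt{5/4}>\sqrt{3d/20}$. All
other pairs of features are at normalized distance at least $M/\sqrt2$, which
exceeds $K$ and $\sqrt d$ for large $M$. \qed

\subsection{Proof of Theorem~\ref{thm:gen}}

We use Fano's inequality \cite[Section~2.10]{CT} in the following form. If
$P_1,\dots,P_N$ all have Kullback--Leibler divergence at most $\beta$ from one
law $Q$, then any estimator of the index has average error probability at
least $1-(\beta+\log2)/\log N$.

Set all noise levels to $1$ and put $v=\frac49\sqrt{\log(nm)/d}$. Draw $\pi^*$
uniformly among the injections and, independently, draw the $\td_j$ i.i.d.\
from $\mathcal N_d(0,v\mathbf I_d)$. Given $\pi^*$, the data are jointly
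Gaussian, with centered coordinates of variance $1+v$. The coordinates are
independent, except for $nd$ disjoint pairs of correlation $v/(1+v)$. The
divergence from the law with independent $\mathcal N(0,1+v)$ coordinates is
therefore
\[
\frac{nd}{2}\log\Big(1+\frac{v^2}{1+2v}\Big)\le\frac{ndv^2}{2}
\le\frac{16}{81}\,n\log m .
\]
The number $N$ of injections satisfies
$N^2=\prod_{k=0}^{n-1}(m-k)(m-n+1+k)\ge m^n$, since $ab\ge a+b-1$ for
$a,b\ge1$. By Fano's inequality, the average error probability is at least
$1-\frac{32}{81}-\frac{2\log2}{5\log5}>0.43$.

Given $\pi^*$, each $\kappa_{ij}$ with $j\ne\pi^*(i)$ is distributed as
$\sqrt v\,\|Z\|$, where $Z$ is standard Gaussian. By Lemma~\ref{lem:tail} and
the union bound, the event
$\bar\kappa\le\sqrt{vd}/2=\frac13(d\log(nm))^{1/4}$ has probability at most
$nm\,e^{-d/8}\le1/(nm)\le0.04$. Hence some triplet outside this event has
error probability greater than $0.39>1/3$. \qed

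\end{document}
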